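\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{A short proof of Schick's theorem on $L^2$-determinants
and $L^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fundamental groups in a large class $\G$, Schick established
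determinant class, homotopy invariance of $L^2$-torsion, and approximation
formulas for $L^2$-Betti numbers. We give a short proof based on the bounds
\[
  t^{\rk\Delta}\le\det(1+t\Delta)\le(1+t\norm{\Delta})^{\rk\Delta}.
\]
The operator in the middle is invertible, so no estimate of small
eigenvalues is needed. One passage to the limit yields both the determinant
inequality and the convergence of Betti numbers, for all the operations
which generate $\G$. We also treat the non-normal amenable extensions that
were withdrawn in the errata to Schick's paper.

\medskip\noindent
Keywords: Fuglede--Kadison determinant, $L^2$-Betti numbers,
approximation, $L^2$-torsion
\end{abstract}

\section{Introduction}

Let $\pi$ be a discrete group. Matrices in $M_d(\Z\pi)$ act on
$l^2(\pi)^d$ by left multiplication. The von Neumann trace $\tr_\pi$ adds
up the coefficients of $1\in\pi$ in the diagonal entries. A positive
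self-adjoint matrix $\Delta$ has the spectral density function
$F_\Delta(\lambda)=\tr_\pi\chi_{[0,\lambda]}(\Delta)$, and one sets
\begin{gather*}
  \dim_\pi\ker\Delta=F_\Delta(0),\qquad \rk\Delta=d-F_\Delta(0),\\
  \ln\Det_\pi\Delta=\int_{0^+}^\infty\ln\lambda\,dF_\Delta(\lambda)
  \in[-\infty,\infty).
\end{gather*}

\begin{definition}
The group $\pi$ has \emph{semi-integral determinant} if
$\ln\Det_\pi\Delta\ge0$ for all $d$ and all positive self-adjoint
$\Delta\in M_d(\Z\pi)$.
\end{definition}

Since $\ln\Det_\pi(\Delta^*\Delta)=2\ln\Det_\pi\Delta$, it is enough to
test this on matrices of the form $A^*A$.

The matrices of geometric interest are the cellular Laplacians $\Delta_p$
of the universal covering of a connected CW-complex $X$ with fundamental
group $\pi$ and finitely many cells in each dimension. The $L^2$-Betti
numbers of $X$ are $b_p^{(2)}(X)=\dim_\pi\ker\Delta_p$. One calls $X$
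\emph{$L^2$-acyclic} if they all vanish, and \emph{of determinant class}
if all $\ln\Det_\pi\Delta_p$ are finite. A finite complex with both
properties has the $L^2$-torsion
$T^{(2)}(X)=\sum_p(-1)^p\,p\,\ln\Det_\pi\Delta_p$.

\begin{definition}\label{class}
Let $\G$ be the smallest class of groups that contains the trivial group,
is closed under subgroups and under direct and inverse limits of directed
systems, and contains $\pi$ whenever $\pi$ has a subgroup $U\in\G$ such
that
\begin{itemize}
\item $U$ is normal and $\pi/U$ is an amenable group, or
\item $\pi/U$ is an amenable homogeneous space (Definition \ref{homog}).
\end{itemize}
\end{definition}

The second alternative occurs in the original text of \cite{Schick}; the
errata retain only the first. A reader who wants only the corrected
statement may skip Section \ref{sec:homog}.

The approximation results concern the following three constructions.

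\begin{situation}\label{sit}
Write $A\in M_d(\Z\pi)$ as $A=\sum_{s\in S}a_s\otimes s$ with
$S\subset\pi$ finite and $a_s\in M_d(\Z)$. For $i$ in a directed set we
are given groups $\pi_i$ and matrices $\sigma_i(s)\in M_{n_i}(\Z\pi_i)$ of
one of these types.
\begin{itemize}
\item[(a)] There are homomorphisms $p_i\colon\pi\to\pi_i$ such that each
  $g\ne1$ satisfies $p_i(g)\ne1$ for all large $i$. Here $n_i=1$ and
  $\sigma_i(s)=p_i(s)$. This covers inverse limits, residual chains, and
  the inclusion of $\pi$ in a larger group.
\item[(b)] The group $\pi$ is the direct limit of the $\pi_i$. Lift the
  elements of $S$ to one group $\pi_j$. For $i\ge j$ put $n_i=1$ and let
  $\sigma_i(s)\in\pi_i$ be the image of the lift of $s$.
\item[(c)] The $\pi_i$ are subgroups of $\pi$, and $Y_i\subset\pi/\pi_i$
  are nonempty finite sets with $\abs{gY_i\setminus Y_i}/\abs{Y_i}\to0$
  for every $g\in\pi$. Let $P_i$ project $l^2(\pi)$ onto the functions
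  supported on the cosets in $Y_i$. Here $n_i=\abs{Y_i}$ and
  $\sigma_i(s)=P_isP_i$, regarded as a matrix over $\Z\pi_i$ as in
  Section \ref{sec:am}.
\end{itemize}
In each case $\norm{\sigma_i(s)}\le1$, and we put
$A_i=\sum_{s\in S}a_s\otimes\sigma_i(s)\in M_{dn_i}(\Z\pi_i)$.
\end{situation}

Our aim is the main theorem of \cite{Schick}.

\begin{theorem}[Schick]\label{main}
Let $\pi\in\G$.
\begin{enumerate}
\item The group $\pi$ has semi-integral determinant. Hence every connected
  CW-complex with fundamental group $\pi$ and finitely many cells in each
  dimension is of determinant class.
\item The $L^2$-torsion is a homotopy invariant of $L^2$-acyclic finite
  CW-complexes with fundamental group $\pi$.
\item If all $\pi_i$ in Situation \ref{sit} belong to $\G$, then
  \begin{equation}\label{conv}
    \dim_\pi\ker A=\lim_i\frac{1}{n_i}\dim_{\pi_i}\ker A_i .
  \end{equation}
\end{enumerate}
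\end{theorem}

For example, take a descending chain of normal subgroups $N_i$ with trivial
intersection and $\pi/N_i\in\G$. Then \eqref{conv} for $A=\Delta_p$ says
that the $L^2$-Betti numbers of the coverings of $X$ with deck groups
$\pi/N_i$ converge to those of $X$.

\begin{remark}
The strategy of combining convergence of moments with integrality is due to
L\"uck \cite{Lueck94}, who treated residually finite groups. Compression to
F\o lner sets comes from Dodziuk and Mathai \cite{DM}, and Clair
\cite{Clair} dealt with residually amenable groups. Schick's proof, like
the account in \cite[Chapter 13]{Lueck02}, works with upper and lower
limits of spectral density functions.

The shortest earlier route that we know goes through sofic groups. Elek and
Szab\'o show that soficity survives subgroups, limits and normal amenable
extensions \cite{ES06}, and that it implies semi-integral determinant
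\cite{ES05}. Balci and Skandalis \cite{BS} simplify the second step. They
describe soficity by traces on a free group, obtain the determinant bound
from semicontinuity, and then prove convergence of kernel dimensions by a
second argument which uses Dini's theorem. Approximation of type (c) over
an infinite subgroup has to be added to this.

We keep from these works the idea of testing traces on words. We do not
construct sofic approximations, and we replace both limiting arguments by
the single chain of inequalities \eqref{squeeze}. It involves only the
continuous function $\ln(1+t\lambda)$. We have not seen this argument used
for $L^2$-invariants. It has relatives elsewhere: a regularized
log-determinant serves as a substitute for the rank in optimization
\cite{FHB}, and matching numbers of graphs are recovered from a partition
function in a similar way in \cite{BLS}.
\end{remark}

Everything follows from one stability statement.

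\begin{theorem}\label{stab}
The trivial group has semi-integral determinant. If all $\pi_i$ in
Situation \ref{sit} have semi-integral determinant, then
$\ln\Det_\pi(A^*A)\ge0$ and \eqref{conv} holds.
\end{theorem}

To pass from determinants to torsion we use, as Schick does, L\"uck's
formula. It is valid for all groups, and it is the only result about
$L^2$-invariants that we quote.

\begin{theorem}[{\cite[Theorems 3.14 and 3.96(1)]{Lueck02}}]\label{wh}
For any group $\pi$, the assignment $A\mapsto\ln\Det_\pi(A^*A)$ on
invertible matrices over $\Z\pi$ induces a homomorphism
$\Phi\colon\Wh(\pi)\to\R$. Let $f\colon X\to X'$ be a homotopy equivalence
between finite $L^2$-acyclic CW-complexes of determinant class with
fundamental group $\pi$, and let $\tau(f)$ be its Whitehead torsion. Then
$T^{(2)}(X)-T^{(2)}(X')=\pm\Phi(\tau(f))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{stab}, semi-integral determinant holds for the trivial
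group and is preserved by every operation in Definition \ref{class}. For
subgroups and inverse limits use (a), and for direct limits use (b). For a
normal subgroup $U$ with amenable quotient use (c), with $\pi_i=U$ and a
F\o lner net in $\pi/U$. For an amenable homogeneous space use (c) with the
data of Lemma \ref{metric}, where the $\pi_i$ are conjugate to subgroups of
$U$. Minimality of $\G$ now gives (1), and Theorem \ref{stab} then gives
(3). By (1), the homomorphism $\Phi$ takes no negative value. It is
therefore zero, which proves (2).
\end{proof}

\section{Subgroups and limits}\label{sec:lim}

The only fact we need about Situation \ref{sit} is that it approximates
traces of words. For $s_1,\dots,s_{2k}\in S$ put
\[
  w=s_1^{-1}s_2\cdots s_{2k-1}^{-1}s_{2k},\qquad
  w_i=\sigma_i(s_1)^*\sigma_i(s_2)\cdots
      \sigma_i(s_{2k-1})^*\sigma_i(s_{2k}).
\]
The trace $\tr_\pi w$ is $1$ if $w=1$, and $0$ otherwise. We claim that
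\begin{equation}\label{words}
  \lim_i\frac1{n_i}\tr_{\pi_i}w_i=\tr_\pi w .
\end{equation}

\begin{lemma}\label{limwords}
Formula \eqref{words} holds in cases {\rm(a)} and {\rm(b)}.
\end{lemma}
\begin{proof}
Here $w_i$ is an element of $\pi_i$. In case (a) it is $p_i(w)$. In case
(b) it is the image of $w_j$, and it maps to $w$ in the direct limit. In
both cases, for all large $i$, we have $w_i=1$ if and only if $w=1$.
\end{proof}

\section{Amenable extensions}\label{sec:am}

Consider case (c), and choose a representative $g_y\in\pi$ of each coset
$y\in Y_i$. The vectors $\delta_{g_yu}$ with $y\in Y_i$ and $u\in\pi_i$
identify the image of $P_i$ with $l^2(\pi_i)^{n_i}$. The matrix of
$P_isP_i$ then has the entry $g_z^{-1}sg_y\in\pi_i$ in position $(z,y)$ if
$sy=z$, and $0$ otherwise. So it is indeed a matrix over $\Z\pi_i$.

\begin{lemma}\label{amwords}
Formula \eqref{words} holds in case {\rm(c)}.
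\end{lemma}
\begin{proof}
Let $h_1,\dots,h_{2k}$ be the letters $s_1^{-1},s_2,\dots,s_{2k}$ of $w$.
Then
\[
  \tr_{\pi_i}w_i=\sum_{y\in Y_i}
  \langle P_ih_1P_ih_2\cdots P_ih_{2k}\,\delta_{g_y},\delta_{g_y}\rangle ,
\]
and each summand is $0$ or $1$. If all the points $h_l\cdots h_{2k}y$,
$1\le l\le 2k$, lie in $Y_i$, the projections have no effect and the
summand is $\langle\delta_{wg_y},\delta_{g_y}\rangle=\tr_\pi w$. The number
of remaining $y$ is at most
$\sum_l\abs{h_l\cdots h_{2k}Y_i\setminus Y_i}=o(n_i)$.
\end{proof}

\section{Approximation and proof of the stability theorem}\label{sec:appr}

For positive self-adjoint $\Delta\in M_d(\Z\pi)$ and $t>1$, set
\[
  L_\Delta(t)=\tr_\pi\ln(1+t\Delta)
  =\int_{0^+}^\infty\ln(1+t\lambda)\,dF_\Delta(\lambda).
\]

\begin{lemma}\label{L}
Let $\norm\Delta\le K$. Then
\begin{itemize}
\item[\rm(i)] $L_\Delta(t)\le\rk\Delta\cdot\ln(1+tK)$;
\item[\rm(ii)] $L_\Delta(t)/\ln t\to\rk\Delta$ as $t\to\infty$;
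\item[\rm(iii)] $\ln\Det_\pi\Delta\ge0$ if and only if
  $L_\Delta(t)\ge\rk\Delta\cdot\ln t$ for all $t>1$.
\end{itemize}
\end{lemma}
\begin{proof}
We are integrating over $(0,K]$ against a measure of total mass
$\rk\Delta$, which gives (i). On this interval $\ln(1+t\lambda)/\ln t$
tends pointwise to $1$, and for $t\ge e$ it lies between $0$ and
$1+\ln(1+K)$. This gives (ii). For (iii), note that
\[
  L_\Delta(t)-\rk\Delta\cdot\ln t
  =\int_{0^+}^\infty\ln(\lambda+1/t)\,dF_\Delta(\lambda)
\]
decreases to $\ln\Det_\pi\Delta$ as $t\to\infty$, by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Over the trivial group, $e^{L_\Delta(t)}=\det(1+t\Delta)$ is a polynomial
in $t$ of degree $\rk\Delta$. Its coefficients are integers, and they are
nonnegative because the eigenvalues of $\Delta$ are. So it is at least
$t^{\rk\Delta}$, and Lemma \ref{L}(iii) applies.

In Situation \ref{sit}, put $\Delta=A^*A$, $\Delta_i=A_i^*A_i$ and
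$r_i=\rk\Delta_i/n_i$. All these operators have norm at most
$K=1+(\sum_s\norm{a_s})^2$. Expanding the $k$-th power gives
\[
  \tr_{\pi_i}\Delta_i^k=\sum_{s_1,\dots,s_{2k}\in S}
  \Tr(a_{s_1}^*a_{s_2}\cdots a_{s_{2k-1}}^*a_{s_{2k}})\,\tr_{\pi_i}w_i ,
\]
and the same formula with $\tr_\pi w$ gives $\tr_\pi\Delta^k$. By
\eqref{words}, $\tr_{\pi_i}q(\Delta_i)/n_i\to\tr_\pi q(\Delta)$ for every
polynomial $q$. Changing $q$ by at most $\epsilon$ on $[0,K]$ changes each
of these numbers by at most $d\epsilon$. By the Weierstrass theorem,
therefore, $L_{\Delta_i}(t)/n_i\to L_\Delta(t)$ for each $t>1$.

The hypothesis on $\pi_i$ and Lemma \ref{L}(iii),(i) give
\[
  r_i\ln t\le L_{\Delta_i}(t)/n_i\le r_i\ln(1+tK).
\]
Passing to the limit in $i$, we obtain for every $t>1$
\begin{equation}\label{squeeze}
  \frac{L_\Delta(t)}{\ln(1+tK)}\le\liminf_i r_i\le\limsup_i r_i
  \le\frac{L_\Delta(t)}{\ln t}.
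\end{equation}
By Lemma \ref{L}(ii), both ends tend to $\rk\Delta$ as $t\to\infty$. Thus
$r_i\to\rk\Delta$. This is \eqref{conv}, since $\ker\Delta=\ker A$ and
$\ker\Delta_i=\ker A_i$. The last inequality in \eqref{squeeze} now reads
$\rk\Delta\cdot\ln t\le L_\Delta(t)$, so $\ln\Det_\pi\Delta\ge0$ by Lemma
\ref{L}(iii).
\end{proof}

\begin{remark}
The proof uses only that the $\sigma_i(s)$ are contractions over $\Z\pi_i$
which satisfy \eqref{words}. With $\pi_i$ trivial and $\sigma_i(s)$
permutation matrices, it therefore also gives the theorem of Elek and
Szab\'o for sofic groups.
\end{remark}

\begin{remark}
The determinants themselves need not converge, as Kammeyer \cite{Kammeyer}
shows for the Heisenberg group. A group without semi-integral determinant
has been announced in \cite{OpenAI}.
\end{remark}

\section{Homogeneous spaces}\label{sec:homog}

It remains to fit the second kind of extension in Definition \ref{class}
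into case (c).

\begin{definition}\label{homog}
The space $\pi/U$ is an \emph{amenable homogeneous space} if it has a
$\pi$-invariant metric $\rho$ with finite balls, and nonempty finite
subsets $X_1,X_2,\dots$ such that $\abs{\partial_RX_m}/\abs{X_m}\to0$ for
every $R$. Here $\partial_RX$ consists of those $x\in X$ whose closed
$R$-ball is not contained in $X$.
\end{definition}

The boundary used in \cite{Schick} contains $\partial_RX$, so the amenable
spaces and exhaustions defined there satisfy this condition.

\begin{lemma}\label{metric}
Let $\pi_m$ be the pointwise stabilizer of $X_m$, and put
\[
  Y_m=\{g\pi_m : g^{-1}U\in X_m\}\subset\pi/\pi_m .
\]
Then $\pi_m$ is conjugate to a subgroup of $U$, and the pairs $(\pi_m,Y_m)$
satisfy the conditions of Situation \ref{sit}{\rm(c)}.
\end{lemma}
\begin{proof}
The stabilizer $G_x$ of a point $x\in\pi/U$ is conjugate to $U$, which
gives the first claim. The orbits of $G_x$ lie in balls around $x$ and are
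finite. Hence $[G_x:\pi_m]$ is finite for $x\in X_m$.

We show that this index does not depend on $x\in X_m$. The count is the one
behind the theorem of Soardi and Woess \cite{SW} that amenable transitive
graphs are unimodular. Fix $x,x'\in\pi/U$, let $R=\rho(x,x')$, and let $E$
be the $\pi$-orbit of $(x,x')$. Every point is the first coordinate of
$a=[G_x:G_x\cap G_{x'}]$ pairs in $E$, and the second coordinate of
$b=[G_{x'}:G_x\cap G_{x'}]$ pairs. So for all $l$
\[
  a\,(\abs{X_l}-\abs{\partial_RX_l})\le\abs{E\cap(X_l\times X_l)}
  \le b\,\abs{X_l}.
\]
Letting $l\to\infty$ gives $a\le b$, and by symmetry $a=b$. For
$x,x'\in X_m$ it follows that $[G_x:\pi_m]=[G_{x'}:\pi_m]$.

The map $\varphi\colon Y_m\to X_m$, $g\pi_m\mapsto g^{-1}U$, is well
defined because $\pi_m$ fixes $X_m$ pointwise. The elements $g$ with
$g^{-1}U=x$ form a left coset of $G_x$, so the fibre over $x$ has
$[G_x:\pi_m]$ elements. Thus all fibres have the same finite, nonzero size.

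Now let $h\in\pi$ and $R=\rho(U,h^{-1}U)$. For every $g$ we have
$\rho(g^{-1}U,(hg)^{-1}U)=R$. So $y\in Y_m$ satisfies $hy\in Y_m$ unless
$\varphi(y)\in\partial_RX_m$. Therefore
\[
  \frac{\abs{hY_m\setminus Y_m}}{\abs{Y_m}}
  \le\frac{\abs{\partial_RX_m}}{\abs{X_m}}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
For normal $U$ the lemma simply gives $\pi_m=U$ and $Y_m=X_m^{-1}$. The
inversion is necessary for \eqref{conv}, even if $U$ is trivial, because
our matrices act from the left. To see this, identify the Cayley graph of
$\langle a,b\mid a^2,b^2\rangle$ with $\Z$, so that left multiplication by
$a$ is $n\mapsto1-n$. The intervals $X_m=[-m,m^2]$ form an amenable
exhaustion for the word metric. The compression of $1+a$ to $X_m$ has a
kernel of dimension at most $m+1=o(\abs{X_m})$, whereas
$\dim_\pi\ker(1+a)=1/2$. The approximation along exhaustions in
\cite{Schick} must therefore be read with F\o lner sets for the left
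action, as in (c).
\end{remark}

\begin{remark}
Case (c) with constant $\pi_i=U$ shows that semi-integral determinant
passes from any co-amenable subgroup $U$ to $\pi$. The analogous fact for
soficity is recorded by Brude and Sasyk \cite{BrS}.
\end{remark}

\end{document}
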